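# Band inversion of the spacer strengthens antiferromagnetic interlayer coupling in EuS-based semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling of ferromagnetic insulators across a narrow-gap IV–VI spacer is obtained exactly in the two-band model. Inverting the spacer gap strengthens the carrier-free antiferromagnetic coupling, more than 850-fold at 90 Å for PbS-like parameters and symmetric band offsets. Inversion also halves the decay exponent at weak interface exchange, and gives a non-Heisenberg angular dependence at stronger exchange.

---

In metallic multilayers, electrons at the Fermi surface carry the interlayer exchange across many atomic planes [1]. A gapped spacer transmits it only by tunnelling [1,2]. Kępa *et al.* [3] nevertheless observed antiferromagnetic (AFM) coupling in all-semiconductor EuS/PbS(001) superlattices, with $J=0.063$, 0.031 and 0.019 mJ/m² for $n=1$, 2 and 3 monolayers of PbS. Tight-binding calculations [3,4] reproduced the sign and a decrease of roughly $2^{-n}$, but gave values about ten times too large. Work on YbSe and SrS spacers then showed that a wider gap weakens the coupling [5,6]. This raises the question of whether any carrier-free spacer can do better than one whose gap has been closed.

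In IV–VI alloys the gap can also be inverted [7], and an inverted layer binds Dirac states to its interfaces [8]. Coupling across such topological spacers has been studied in the RKKY approximation, from model susceptibilities [9] and from hybridized surface states [10]. Zyuzin, Hook and Burkov [11] found that two hybridized surfaces respond diamagnetically to a parallel field. To our knowledge, the interlayer coupling has not been followed through the inversion with both bulk and interface states included, and to all orders in the exchange.

In this Letter we do so in the two-band model. We obtain an exact coupling energy for every thickness and angle, and determine its sign. For symmetric band offsets we prove that inversion strengthens the AFM coupling at every thickness, and we bound the gain from below. The inverted spacer can exceed the ceiling obeyed by all normal spacers, including the gapless one. For arbitrary offsets we derive the range and angular dependence of the coupling across a thick inverted spacer.

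The spacer occupies $0<z<d$. Each of its four L valleys is described by the isotropic Hamiltonian $H=\Delta\tau_z+\hbar v\,\tau_x\boldsymbol\sigma\cdot\mathbf k$, where $\boldsymbol\tau$ acts on the band index. PbS has $\Delta>0$, and inversion means $\Delta<0$. We set $\hbar v=1$ and $\kappa=|\Delta|$, and quote energies per valley and unit area unless stated otherwise. Intervalley scattering is neglected. It is forbidden at flat (111) interfaces, while for (001) its neglect is an approximation.

The EuS layers are opaque barriers, so the spacers of a superlattice contribute additively. The two layers bordering a spacer are magnetized along in-plane unit vectors $\mathbf m_1,\mathbf m_2$, which enclose an angle $\theta$.

In terms of the two band spinors, let $\xi=\psi_c+\sigma_z\psi_v$ and $\chi=i(\psi_c-\sigma_z\psi_v)$. With $\mathbf q=\mathbf k\times\hat{\mathbf z}$ and $M=\Delta+i\mathbf q\cdot\boldsymbol\sigma$, the wave equation becomes

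$$\partial_z\xi=iE\xi-M^\dagger\chi,\qquad \partial_z\chi=-iE\chi-M\xi. \tag{1}$$

The normal current is proportional to $|\xi|^2-|\chi|^2$, so an opaque wall relates $\xi$ to $\chi$ by a unitary matrix, as in generalized bag models [12]. We take this matrix to be independent of $E$ and $\mathbf q$. The mirror plane perpendicular to $\mathbf m_j$ forces it to commute with $\mathbf m_j\cdot\boldsymbol\sigma$. For equivalent interfaces, the general condition is therefore

$$\xi(0)=-e^{i\alpha}w_1\chi(0),\qquad \chi(d)=e^{i\alpha}w_2\xi(d),\qquad w_j=e^{i\varphi\,\mathbf m_j\cdot\boldsymbol\sigma}. \tag{2}$$

Here $\alpha$ measures the asymmetry of the band offsets and $\varphi$ the interface exchange. For example, matching to a high barrier with spin-dependent band edges $U_c^\pm$ and $-U_v^\pm$ gives

$$\sin(\alpha\pm\varphi)=\frac{U_v^\pm-U_c^\pm}{U_v^\pm+U_c^\pm}. \tag{3}$$

Every type-I alignment thus has $|\alpha|+|\varphi|<\pi/2$. We assume this throughout and take $\varphi>0$. We write $s=\sin\varphi$ and $c=\cos(\theta/2)$, so that $s<\cos\alpha$.

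The spectrum can be found in closed form. Define

$$K^2=\Delta^2+q^2-E^2,\qquad C=\cosh Kd,\qquad S=K^{-1}\sinh Kd .$$

The matrix on the right of (1) squares to $K^2$, so the transfer matrix is $C$ plus $S$ times that matrix. Conditions (2) then read $T\chi(0)=0$, where

$$T=A_-+SMw_1+Sw_2M^\dagger+A_+w_2w_1,\qquad A_\pm=(C\pm iES)e^{\pm i\alpha}.$$

For $2\times2$ matrices, $\det\sum_iT_i=\sum_i\det T_i+\sum_{i<j}\mathrm{tr}(T_i\,\mathrm{adj}\,T_j)$. The adjugates of $M$ and $w_j$ are their Hermitian conjugates. Put $2b_1=\mathrm{tr}\,Mw_1$, $2b_2=\mathrm{tr}\,w_2M^\dagger$ and $|M|^2=\Delta^2+q^2$. Using $Mw_1=2b_1-w_1^\dagger M^\dagger$, we find

$$\begin{aligned}\det T={}&A_+^2+A_-^2+2S^2|M|^2+2S(A_++A_-)(b_1+b_2)\\&+4S^2b_1b_2+(A_+A_--S^2|M|^2)\,\mathrm{tr}\,w_2w_1 .\end{aligned}$$

Since $A_+A_--S^2|M|^2=1$ and $\mathrm{tr}\,w_2w_1=2-4s^2c^2$, the levels are the zeros of

$$D\equiv\tfrac14\det T=F_1F_2-s^2c^2, \tag{4}$$

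$$F_j=C\cos\alpha+SX_j,\qquad X_{1,2}=\Delta\cos\varphi-E\sin\alpha\mp s\,\mathbf q\cdot\mathbf m_{1,2}. \tag{5}$$

At chemical potential $\mu$ and zero temperature, the grand potential is $-\int d^3p\,(2\pi)^{-3}\ln|D|$, apart from terms independent of $\theta$. Here $E=\mu+i\omega$ and $\mathbf p=(\omega,\mathbf q)$. This is the standard representation of interlayer and fermionic Casimir energies [1,13]. Both $F_1^2$ and $F_2^2$ are determinants of antiparallel configurations. The energy measured from the AFM state is therefore

$$\boxed{\;\mathcal E(\theta)=-\int\frac{d^3p}{(2\pi)^3}\,\ln\left|1-\frac{s^2c^2}{F_1F_2}\right|\;} \tag{6}$$

For a Heisenberg coupling, $\mathcal E=J(1+\cos\theta)$.

The structure is free of carriers if we choose $\mu=0$ for $\Delta\ge0$, and $\mu=\Delta\sin\alpha/\cos\varphi$ for $\Delta<0$. The normal case is checked below. For the inverted case we need an inequality. Suppose that $X_j=\cos\alpha\,\mathbf P\cdot\mathbf n_j$, with real vectors satisfying

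$$|\mathbf P|=K,\qquad |\mathbf n_j|=1,\qquad |\mathbf n_1-\mathbf n_2|=2sc/\cos\alpha .$$

Let $\beta_j$ be the angle between $\mathbf P$ and $\mathbf n_j$, and $\gamma$ the angle between $\mathbf n_1$ and $\mathbf n_2$. Then

$$F_j=\cos\alpha\,[e^{Kd}\cos^2(\beta_j/2)+e^{-Kd}\sin^2(\beta_j/2)]>0 .$$

The Cauchy–Schwarz inequality and the triangle inequalities $\gamma\le\beta_1+\beta_2\le2\pi-\gamma$ give

$$F_1F_2\ge\cos^2\!\alpha\,\sin^2\frac{\beta_1+\beta_2}{2}\ge\cos^2\!\alpha\,\sin^2\frac\gamma2=s^2c^2. \tag{7}$$

Equality requires $c>0$ and $\mathbf P$ in the plane of $\mathbf n_1$ and $\mathbf n_2$.

For $\Delta<0$, put $\bar\kappa=\kappa/\cos\varphi$ and $g=(\cos^2\alpha-s^2)^{1/2}$. At $E=\mu$ the hypothesis holds with $\mathbf P=(\mathbf q,-\bar\kappa g)$ and $\mathbf n_{1,2}=(\mp s\mathbf m_{1,2},g)/\cos\alpha$. Thus $D(\mu,\mathbf q)$ can vanish only on one line in the $\mathbf q$ plane. Being analytic and positive at large $q$, it vanishes at most at isolated points. There is no Fermi surface, and the filling does not depend on $\theta$.

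We now show that *the AFM state is the unique minimum at every thickness, both for $\alpha=0$ with either sign of $\Delta$ and for $\Delta\ge0$ with any $\alpha$.* For $\alpha=0$, inequality (7) holds at every $\omega$, with $\mathbf P=(\omega,\mathbf q,\Delta)$ and $\mathbf n_{1,2}=(0,\mp s\mathbf m_{1,2},\cos\varphi)$. The logarithm in (6) is then negative, and $\mathcal E(\theta)>0$ for $\theta\neq\pi$.

For $\Delta\ge0$ and general $\alpha$, take the in-plane axes 1 and 2 along $\mathbf m_1+\mathbf m_2$ and $\mathbf m_1-\mathbf m_2$. Write $S\mathbf p=(y_0,y_1,y_2)$, $c'=\sin(\theta/2)$ and

$$Z=C\cos\alpha+\Delta S\cos\varphi,\qquad \ell=iy_0\sin\alpha+sc'y_2 .$$

Then $F_1F_2=(Z-\ell)^2-\rho_0^2$ and $D=(Z-\ell)^2-\rho^2$, where $\rho_0=sc|y_1|$ and $\rho=sc(1+y_1^2)^{1/2}$. Fix $p$ and $y_1$, so that $(y_0,y_2)$ runs over a circle of some radius $r$. By Cauchy–Schwarz,

$$\rho+sc'r\le s(1+S^2p^2)^{1/2}\le sC<Z .$$

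Hence $D\ne0$, and $\mu=0$ lies in a gap. For $W>sc'r$, Jensen's formula gives the circular average of $\ln|W-\ell|$ as

$$f(W)=\ln\frac{W+\sqrt{W^2+\nu}}2,\qquad \nu=r^2(\sin^2\alpha-s^2c'^2).$$

This function is strictly concave, since $f''=-W(W^2+\nu)^{-3/2}$. The average of the logarithm in (6) is

$$f(Z+\rho)+f(Z-\rho)-f(Z+\rho_0)-f(Z-\rho_0),$$

which is negative because $\rho>\rho_0$. This proves the claim.

In both cases, expanding (6) to order $\varphi^2$ and integrating over the directions of $\mathbf p$ gives a Heisenberg coupling with

$$J=\frac{\varphi^2}{4\pi^2}\int_0^\infty\frac{p^2\,dp}{(C\cos\alpha+\Delta S)^2+p^2S^2\sin^2\alpha}. \tag{8}$$

For $\Delta=\alpha=0$ this equals $\varphi^2/48d^3$. At $\Delta=0$ the denominator is $\sinh^2pd+\cos^2\alpha$, so asymmetric offsets raise $J$ by at most a factor of two.

The central result concerns two spacers that differ only in the sign of the gap. Let $\mathcal E_\pm$ denote (6) for $\Delta=\pm\kappa$ and $\alpha=0$. Inversion lowers each $F_j$ by $2\kappa S\cos\varphi$ and leaves it positive. Consequently, *$\mathcal E_-(\theta)>\mathcal E_+(\theta)$ for every $d$, $\varphi$ and $\theta\neq\pi$.* To quantify the gain, put

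$$x=\kappa d,\qquad \eta=\left[e^{-2x}+\sin^2(\varphi/2)\right]^{1/2}.$$

The energy difference between the parallel and antiparallel states then obeys

$$\mathcal E_+(0)\le\frac{\tan^2\varphi}{24\,d^3}, \tag{9}$$

$$\mathcal E_+(0)\le\frac{\kappa^3\tan^2\varphi\;e^{-2x}}{8\,[\pi(x-9/8)]^{3/2}}\qquad(x>9/8), \tag{10}$$

$$\mathcal E_-(0)\ge\frac{\kappa^3s^2e^{-2x}}{\pi}\left(\frac1\eta-8\sqrt{\frac x\pi}\right). \tag{11}$$

For the normal spacer at $\theta=0$, the relation $1+y_1^2\le C^2-\kappa^2S^2$ gives

$$D\ge(C+\kappa S\cos\varphi)^2-s^2(C^2-\kappa^2S^2)=(C\cos\varphi+\kappa S)^2 .$$

The quantity integrated in (6) is $\ln(1+s^2/D)$, which is therefore at most $\tan^2\varphi/(C+\kappa S)^2$. Using $C+\kappa S\ge\cosh pd$ yields (9).

We also have $C+\kappa S\ge e^{Kd}(K+\kappa)/2K\ge e^{Kd}(\kappa/K)^{1/2}$. With $K=\kappa(1+u)$, this gives

$$\mathcal E_+(0)\le\frac{\kappa^3\tan^2\varphi\,e^{-2x}}{2\pi^2}\int_0^\infty\sqrt{2u}\,\sqrt{1+u/2}\,(1+u)^2e^{-2xu}\,du .$$

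The estimate $\sqrt{1+u/2}\,(1+u)^2\le e^{9u/4}$ yields (10).

For the inverted spacer, write $F_j=e^{-Kd}+S(K+X_j)$, where $K+X_j\ge0$. Insert $S\le e^{Kd}/2\kappa$ and $\kappa\le K\le\kappa+p^2/2\kappa$. With $L=2\kappa\eta$, this gives

$$F_{1,2}\le\frac{e^{Kd}}{4\kappa^2}\left(p^2+L^2\mp2\kappa s\,\mathbf q\cdot\mathbf m_{1,2}\right).$$

At $\theta=0$ we therefore have $F_1F_2\le e^{2Kd}(p^2+L^2)^2/16\kappa^4$. Since $-\ln(1-z)\ge z$,

$$\mathcal E_-(0)\ge16\kappa^4s^2e^{-2x}\int\frac{d^3p}{(2\pi)^3}\frac{e^{-p^2d/\kappa}}{(p^2+L^2)^2}.$$

Without the Gaussian factor the integral equals $1/8\pi L$. The Gaussian lowers it by at most

$$\frac1{2\pi^2}\int_0^\infty\frac{1-e^{-p^2d/\kappa}}{p^2}\,dp=\frac{\sqrt{\pi d/\kappa}}{2\pi^2},$$

which proves (11). Combining (10) and (11),

$$\boxed{\;\frac{\mathcal E_-(0)}{\mathcal E_+(0)}\ge8\sqrt\pi\,\cos^2\!\varphi\,\Big(x-\frac98\Big)^{3/2}\left(\frac1\eta-8\sqrt{\frac x\pi}\right)\;} \tag{12}$$

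The enhancement of thick inverted spacers does not rely on symmetric offsets. For $\Delta<0$ and any fixed $\alpha$, define

$$h=2\kappa\cos^2\!\alpha\;e^{-\kappa d\cos\alpha},\qquad Q=Q_0c,\qquad Q_0=\kappa\varphi\cos\alpha .$$

Here $2h$ is the hybridization gap of the two interface cones, and $2Q$ is their relative displacement in energy units. *As $d\to\infty$ with $Q_0/h$ bounded, and with a relative error tending to zero,*

$$\mathcal E(\theta)=\frac{G(Q)}{\cos^2\alpha},\qquad G(Q)=\frac1\pi\int_0^{\min(Q,h)}(Q-u)\sqrt{h^2-u^2}\,du. \tag{13}$$

To derive this, put $Y_j=K\cos\alpha-X_j$ and $R_j=K^2\cos^2\alpha-X_j^2$. Equation (5) gives, exactly,

$$z\equiv\frac{s^2c^2}{F_1F_2}=\frac{4s^2c^2K^2Y_1Y_2\,e^{-2Kd}}{(R_1+Y_1^2e^{-2Kd})(R_2+Y_2^2e^{-2Kd})}.$$

On the integration contour, $K^2=\bar\kappa^2g^2+p^2+2i\bar\kappa\omega\sin\alpha$, and

$$R_j=\omega^2+g^2\zeta_j^2+|\mathbf q\times\mathbf m_j|^2\cos^2\alpha-2i\omega s\zeta_j\sin\alpha,\qquad \zeta_{1,2}=\pm\mathbf q\cdot\mathbf m_{1,2}-\bar\kappa s .$$

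We use units $\kappa=1$ in the error estimates. For $p\ge d^{-2}$ we have $|R_j|\ge\mathrm{const}\cdot p^2$ and $\mathrm{Re}\,K\ge(\bar\kappa^2g^2+p^2)^{1/2}$. This region contributes $O(Q^2h^2d^2)$ to (6), which is negligible against $G\sim Q^2h$.

For $p\le d^{-2}$ we have $K=\cos\alpha+O(d^{-2})$ and $Y_j^2e^{-2Kd}=h^2[1+O(1/d)]$. Rescale $\mathbf q$ by $\cos\alpha$, which produces the prefactor in (13), and move the origin midway between the cones. Then, uniformly,

$$z=\frac{4Q^2h^2\,[1+o(1)]}{(p_\perp^2+r_+)(p_\perp^2+r_-)},\qquad r_\pm=(q_1\pm Q)^2+h^2,\qquad p_\perp^2=\omega^2+q_2^2 .$$

The isolated points where $z=1$ do not obstruct the limit. On bounded sets of $\mathbf p/h$, the numerator of $1-z$ is analytic in $\omega/h$ and converges to a monic quartic. By Rouché's theorem it is a monic quartic times a factor bounded away from zero and infinity. Its logarithm is therefore uniformly square integrable.

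The limiting problem is that of Ref. [11], with interface exchange in place of the parallel field. With $\varepsilon_\pm=(q_1^2+h^2)^{1/2}\pm Q$,

$$(p_\perp^2+r_+)(p_\perp^2+r_-)-4Q^2h^2=(p_\perp^2+\varepsilon_+^2)(p_\perp^2+\varepsilon_-^2).$$

Integration over $p_\perp$ gives

$$G=\frac1{8\pi^2}\int dq_1\sum_\pm\left(\varepsilon_\pm^2\ln\varepsilon_\pm^2-r_\pm\ln r_\pm\right).$$

Differentiating twice with respect to $Q$,

$$G''=\frac1{8\pi^2}\int dq_1\Big[4\ln|q_1^2+h^2-Q^2|-2\ln(r_+r_-)+\sum_\pm\frac{4h^2}{r_\pm}\Big]=\frac1\pi\,\mathrm{Re}\sqrt{h^2-Q^2}.$$

The last step uses $\int dq\,\ln|1+b^2/q^2|=2\pi\,\mathrm{Re}\,b$, for $b$ positive or imaginary. Since $G(0)=G'(0)=0$, equation (13) follows. The vanishing of $G''$ at $Q=h$ is the insulator–semimetal transition of Ref. [11].

Equation (13) is AFM for every offset, and it contains two regimes. For $Q_0\ll h$ the coupling has the Heisenberg form, with

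$$J=\frac{\varphi^2\kappa^3\cos^2\alpha}{2\pi}\;e^{-\kappa d\cos\alpha}. \tag{14}$$

The decay exponent is at most half the value $2\kappa$ that (8) gives for a normal spacer. For $Q\ge h$,

$$\mathcal E(\theta)=\varphi\kappa^3\cos^3\!\alpha\;e^{-2\kappa d\cos\alpha}\cos\frac\theta2-\frac{h^3}{3\pi\cos^2\alpha}. \tag{15}$$

The angle-dependent term is now *first* order in the exchange and linear in $\cos(\theta/2)$, so no second-order theory can produce it. At fixed small $\varphi$, the slow decay (14) lasts only until $h\approx Q_0$. Beyond that thickness the gain comes from the prefactor.

The change of regime has a signature in the field dependence. Consider a long superlattice of rigid layers, of thickness $t$ and magnetization $M_s$, with no in-plane anisotropy. In a field $B$ its energy per period is $4\mathcal E-M_stBc$, where $c$ is the reduced magnetization. A Heisenberg coupling gives a linear magnetization curve. According to (13) with $Q_0>h$, the magnetization instead rises continuously to $c=h/Q_0$ and then jumps to saturation at

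$$B^*=\frac{Q_0h^2}{M_st\cos^2\alpha}.$$

The AFM neutron peak would disappear abruptly at this field.

For numerical estimates we use the PbS values $\kappa=0.04$ Å$^{-1}$ and $\hbar v=3.5$ eV Å, with $\alpha=0$. The EuS conduction-band splitting of 0.36 eV [14] and an assumed barrier gap of 3 eV give $\varphi\approx0.06$ from (3). At $d=10$ Å, the four-valley scale $\varphi^2\hbar v/12d^3$ from (8) is 0.017 mJ/m², which the PbS gap reduces somewhat. The measured value is 0.019 mJ/m², and the tight-binding value is 0.18 mJ/m² [3]. Only the order of magnitude is meaningful here, since three monolayers are too thin for a continuum model.

For thicker spacers, where the model is better justified, (12) gives a gain above 850 at 90 Å and above 5000 at 200 Å. By (10) and (11), an inverted spacer of 90 Å couples the layers more strongly than a normal one of 40 Å. It also exceeds the ceiling (9), which holds for every normal spacer of the same thickness, more than fourfold.

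Several limitations should be stated. These results are predictions of the model, and the gain compares spacers with equal $|\Delta|$, $v$ and interface phases. The sign for thin inverted spacers with $\alpha\neq0$ is not established here. The absolute energy at 90 Å remains small: the bound (11) is $2\times10^{-4}$ mJ/m² for four valleys. Dipolar coupling between domains [3] would therefore have to be excluded in an experiment.

The Fermi level must also be controlled. In the regime (14) the $\mathbf q$ integral is proportional to $(\omega^2+h^2)^{-1}$. At temperature $T$ and Fermi-level displacement $\delta\mu$, the Matsubara sum then multiplies $J$ by

$$\frac{\sinh(h/k_BT)}{\cosh(h/k_BT)+\cosh(\delta\mu/k_BT)} .$$

In the example $h\approx8$ meV at 90 Å, well above $k_BT_C$ of EuS, so doping is the stricter constraint. SnTe/EuS heterostructures have been grown [15], but SnTe would need compensation or gating, and lattice misfit appears to weaken the coupling [6].

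In summary, we have obtained the exact interlayer coupling across a two-band semiconductor on both sides of the band inversion. Closing the gap does not give the strongest carrier-free AFM coupling. Inverting it can exceed that limit, and at 90 Å it raises the coupling by a factor of at least 850 over a PbS-like spacer with symmetric offsets. The slower decay and the jump in the magnetization provide two direct experimental tests.
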